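\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem*{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\wi}{\widetilde}
\newcommand{\sm}{\setminus}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\GKS}{\mathcal{GKS}}
\newcommand{\Sk}{\mathfrak S}
\newcommand{\Nov}{\wi{\mathcal C}_*(v)}

\title[Novikov complex and $\zeta$-function: a short proof]
{Torsion of the Novikov complex and the Lefschetz $\zeta$-function:
a short proof of Pajitnov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a circle-valued Morse function on a closed manifold. Pajitnov
proved that, for a $C^0$-open and dense set of Kupka--Smale gradients of
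$f$, the Novikov complex and the Lefschetz zeta function are rational, and
the zeta function is the torsion of an equivalence between the Novikov
complex and the localized simplicial chain complex. We give a short proof
of the whole statement, twisted coefficients included. Density is obtained
from one explicit vector field on a triangulated level set. The other
assertions are read off from one filtration by open sets, which records
where the trajectory of a point ends.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

Subsection \ref{su:idea} describes the argument informally. After the
necessary definitions, the theorem is stated in Subsection \ref{su:stat}.
Earlier work is discussed in Subsection \ref{su:earlier}.

\subsection{Introduction}\label{su:idea}

A gradient flow of a Morse map $f:M\to S^1$ has trajectories joining
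critical points, which are counted by the Novikov complex \cite{N}, and
closed orbits, which are counted by a zeta function. Both counts are
governed by the iterates of the partially defined return map of a regular
level $V$. Pajitnov \cite{P98,P99} discovered that after a $C^0$-small
perturbation this map behaves like a cellular map, so that both counts
reduce to the powers of a finite matrix.

To produce the perturbation, we triangulate $V$ finely. For a generic
choice of centres of the simplices, the $k$-dimensional sets brought to
$V$ by the flow miss the dual skeleton of codimension $k+1$. They can
therefore be pushed close to the $k$-skeleton. The push takes place inside
the simplices, and its speed is bounded in terms of their size.

To obtain the matrix, we cut $M$ along $V$. Let $U_k$ be the set of points
whose trajectory ends near the $k$-skeleton of $V$, or at a critical point
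of index at most $k$. The filtration $\{U_k\}$ gives a chain complex, and
the two copies of $V$ give two chain maps into it. After localization, the
cokernel of their difference is the Novikov complex. The torsion is then
the determinant of a block triangular change of basis.

\subsection{Rings and torsion}\label{su:alg}

Let $G$ be an abelian group, $\xi:G\to\Z$ an epimorphism, and
$\Lambda=\Z G$. The Novikov ring $\widehat\Lambda_\xi$ consists of the
series $\sum n_gg$ with finitely many terms in each set $\{\xi\ge C\}$.
The elements $1+\lambda$, where $\lambda\in\Lambda$ is supported in
$\{\xi<0\}$, form a multiplicative set $S_\xi$ of units of
$\widehat\Lambda_\xi$. Put
\[
R=\Lambda_{(\xi)}=S_\xi^{-1}\Lambda\subset\widehat\Lambda_\xi .
\]

A homotopy equivalence $\phi$ of finite based free $R$-complexes has a
torsion $\tau(\phi)$ in $K_1(R|G)=K_1(R)/\pm G$. Torsion is additive for
compositions and for maps of based short exact sequences \cite{Mi}. We
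normalize its sign so that a chain isomorphism has torsion
$\sum_k(-1)^{k+1}[\phi_k]$.

This is the sign used in the computations of \cite[Lemma 6.1]{P99}, and
the example $f=\mathrm{id}_{S^1}$ shows that the theorem below requires it.
With the opposite sign, which is Milnor's, one must replace the zeta
function by its inverse, as is done in \cite[\S1.7]{P01}.

\subsection{Gradients and the Novikov complex}

Throughout, $M$ is a closed connected manifold and $f:M\to S^1=\R/\Z$ is a
Morse map which is onto in $H_1$. We fix a connected regular covering
$\wi M\to M$, with abelian group $G$, on which $f$ lifts to a function
$\wi f:\wi M\to\R$. This gives epimorphisms $\pi:H_1(M)\to G$ and
$\xi:G\to\Z$, with $\wi f(xg)=\wi f(x)+\xi(g)$.

A \emph{gradient} is a smooth vector field $v$ with $df(v)>0$ off the
critical points, which near each critical point is
$(-x_1,\dots,-x_k,x_{k+1},\dots)$ in a Morse chart. All trajectories below
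are those of $-v$. A gradient is \emph{transverse} if the descending and
ascending manifolds of its zeros meet transversally.

Orient the descending manifolds; this coorients the ascending ones. For
transverse $v$, the Novikov complex $\Nov$ is freely generated over
$\widehat\Lambda_\xi$ by chosen lifts of the critical points. The
coefficient of $qg$ in $\partial p$ is the intersection number in $\wi M$
of a small descending sphere of $p$ with the ascending manifold of $qg$.
If the matrices of $\partial$ have entries in $R$, we say that $\Nov$ is
\emph{defined over} $R$, and regard it as an $R$-complex.

\subsection{Closed orbits and the zeta function}

Let $\GKS(f)$ be the set of \emph{Kupka--Smale} gradients, that is, of
transverse gradients whose closed orbits are hyperbolic. For such a
gradient,
\[
\zeta_L(-v)=\exp\sum_\gamma\frac{\varepsilon(\gamma)}{m(\gamma)}\,
\pi([\gamma]).
\]
The sum is over all closed orbits, multiple ones included, taken up to
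the choice of initial point. Here $m(\gamma)$ is the multiplicity and
$\varepsilon(\gamma)=\pm1$ is the fixed point index of the Poincar\'e map.
The exponential is taken in the Novikov ring with rational coefficients.

\subsection{Statement of the main theorem}\label{su:stat}

Let $C^\Delta_*(\wi M)$ be the based $\Lambda$-complex of a smooth
triangulation of $M$.

\begin{mainthm}[Pajitnov \cite{P99}]
There is a set $\GKS_0(f)\subset\GKS(f)$ such that:
\begin{enumerate}
\item $\GKS_0(f)$ is open and dense in $\GKS(f)$ for the $C^0$ topology;
\item if $v\in\GKS_0(f)$, then $\Nov$ is defined over $\Lambda_{(\xi)}$
and $\zeta_L(-v)$ is a unit of $\Lambda_{(\xi)}$;
\item if $v\in\GKS_0(f)$, there is a homotopy equivalence
\[
\phi:\Nov\longrightarrow C^\Delta_*(\wi M)\otimes_\Lambda\Lambda_{(\xi)}
\]
with $\tau(\phi)=[\zeta_L(-v)]$ in $K_1(\Lambda_{(\xi)}|G)$.
\end{enumerate}
\end{mainthm}

\subsection{Contents of the paper and remarks on earlier work}
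\label{su:earlier}

Section \ref{s:morse} fixes terminology and lists the classical theorems
that we use. Sections \ref{s:tri} and \ref{s:cond} prove (1). Section
\ref{s:filt} computes the Novikov complex, and Section \ref{s:proof}
computes the torsion and the zeta function. No result of \cite{P98} or
\cite{P99} is used.

The first formula of this kind in the presence of critical points is due
to Hutchings and Lee \cite{HL1,HL2}; it concerns Reidemeister torsion.
Cornea and Ranicki \cite{CR} describe the Novikov complex up to
isomorphism by gluing. These results do not assert the generic rationality
in (1) and (2). The shortest earlier route to the full theorem that I know
combines Pajitnov's cellular gradients \cite{P98,P99,P06} with the algebra
of Farber and Ranicki \cite{FR,R}, in the manner of Sch\"utz \cite{S1}.
That route takes Pajitnov's density theorem as an input, as do the
extensions \cite{P01,S2} to more general gradients.

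The present proof simplifies the geometry, in two places.
\begin{itemize}
\item Lemmas \ref{l:centres} and \ref{l:push} replace the Morse functions
on $V$, the thin handle decompositions, the thickened stratified
submanifolds with their tracks, and the existence theorem for rapid flows
\cite[\S\S3.1--3.4]{P99}.
\item Subsections \ref{su:U} and \ref{su:E} replace the ranging systems,
the successive constructions of homological gradient descent, and the
Morse-type filtrations \cite[\S\S3.5, 4.3, 4.4, 5, 7.3]{P99}. Gradient
descent and the comparison with the simplicial complex are now both
induced by inclusions.
\end{itemize}

Several ideas are borrowed. Cellular approximation by a horizontal
perturbation in a collar, the operator $h$, and the fixed point argument
of Subsection \ref{su:zeta} are Pajitnov's. An informal version with cells
is sketched in \cite[\S2.6]{P99} and is set aside there in favour of
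handles. The cokernel argument of Subsection \ref{su:tors} is that of
\cite{FR,R}. Intersecting simplices with ascending manifolds goes back to
\cite{HL1,S1}. Fine triangulations are used for $C^0$-small isotopies of
diffeomorphisms by Shub and Sullivan \cite{SS}, following Smale. The choice
of generic centres is in the spirit of the deformation theorem of Federer
and Fleming \cite{FF}. The field in Lemma \ref{l:push} is a variant of the
classical vector field of a barycentric subdivision (see \cite{HT}).
Cellular filtrations by flow-invariant open sets appear in \cite{AM}.

\section{Morse theory on the cut manifold}\label{s:morse}

\subsection{Terminology}

Fix a Riemannian metric on $M$. We may assume that $0$ is a regular value
of $f$. Put $V=f^{-1}(0)$ and $n=\dim V$. Cutting $M$ along $V$ gives a
cobordism $W$, a Morse function $f:W\to[0,1]$, and embeddings
$i_0,i_1:V\to W$ onto the levels $0$ and $1$. We identify $V$ with
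$i_0(V)$. The set of critical points is $S$; its subsets $S_k$ and
$S_{\le k}$ are specified by the index.

A gradient $v$ has an \emph{end map}
\[
e:W\longrightarrow V\sqcup S,
\]
which sends $x$ to the point where its trajectory leaves $W$, or to the
critical point to which this trajectory converges. The map is in general
discontinuous. However, the set $e^{-1}(V)$ is open, $e$ is smooth on it,
and the flow deformation retracts it onto $V$.

For $q\in S$ the set $Z_q=e^{-1}(q)$ is the ascending disc of $q$. It is a
contractible cooriented submanifold of codimension $\ind q$, transverse to
$\partial W$. For $p\in S$ let $d_p$ be a small closed descending disc in
a Morse chart, and let $\Sigma_p=\partial d_p$. Each nonconstant
trajectory issuing from $p$ meets $\Sigma_p$ once.

The \emph{return map} $\rho$ is $e\circ i_1$, restricted to the open
subset of $V$ where its value lies in $V$.

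Let $\wi W$ be $\wi M$ cut along the full preimage $\wi V$ of $V$. It is a
$G$-covering of $W$, and a tilde denotes preimages in it. The maps
$i_0,i_1,e,\rho$ have natural equivariant lifts, for which we keep the
same letters. We also use $Z_q$, $d_p$, $\Sigma_p$ for $p,q\in\wi S$.

\subsection{Classical theorems}

Besides general position and standard homology theory, we use the
following facts.

\smallskip
\textbf{(T)} Compact manifolds have smooth triangulations, and a smooth
triangulation of the boundary extends to the manifold \cite[\S10]{Mu}. The
simple homotopy type of $C^\Delta_*(\wi M)$ does not depend on the smooth
triangulation \cite[\S\S7, 9]{Mi}.

\smallskip
\textbf{(KS)} Every gradient is a $C^0$ limit of Kupka--Smale gradients.
This is the Kupka--Smale theorem \cite[Ch.~3]{PM}. The zeros are already
hyperbolic, and the perturbations in its proof are made away from them.

\smallskip
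\textbf{(L)} If a self-map of a finite CW complex has only isolated fixed
points, the sum of their indices is its Lefschetz number
\cite[VII.6]{D}.

\smallskip
\textbf{(M)} Let $v$ be a transverse gradient of a real-valued Morse
function on a compact cobordism $W$ with lower boundary $V$. Take a smooth
triangulation of $W$ whose $k$-skeleton misses $Z_q$ whenever $\ind q>k$.
Then
\[
\sigma\longmapsto\sum_{q\in\wi S_{\dim\sigma}}(\sigma\cdot Z_q)\,q
\]
is a simple homotopy equivalence from $C^\Delta_*(\wi W,\wi V)$ to the
Morse complex of $v$ on $\wi W$.

\smallskip
Fact (M) says that handles and triangulations define the same simple
homotopy type \cite[\S9]{Mi}. In this form it is proved in
\cite[Appendix A]{S1}, for $k$-simplices transverse to the discs $Z_q$ of
index $k$. A small isotopy of the triangulation achieves this without
changing the intersection numbers, because the $(k-1)$-skeleton stays off
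the compact set $\bigcup_{\ind q\ge k}Z_q$.

\subsection{Limits of trajectories}

We need compactness of broken trajectories when the gradients converge
only uniformly.

\begin{lemm}\label{l:limit}
Let $v_j\to v$ in $C^0$, all these fields being gradients. Let $\gamma_j$
be the closure of a segment of a trajectory of $-v_j$ in $W$, going from
$x_j$ down to $y_j$. If $x_j\to x$ and $y_j\to y$, then a broken
trajectory of $-v$, possibly constant, goes from $x$ to $y$.
\end{lemm}

\begin{proof}
Parametrize $\gamma_j$ by the value of $f$, and extend it to $[0,1]$ by
constants. Outside the $\epsilon$-balls around the critical points, the
fields $v_j/df(v_j)$ converge uniformly to $v/df(v)$, so their norms have
a common bound $C_\epsilon$. On a parameter interval of length
$\epsilon/C_\epsilon$, the curve $\gamma_j$ travels at most $\epsilon$
outside the balls. For small $\epsilon$ this piece of $\gamma_j$ therefore
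meets at most one ball, and has diameter at most $3\epsilon$.

Thus the $\gamma_j$ are equicontinuous, and a subsequence converges
uniformly to a path $\gamma$. On $[f(y),f(x)]$ we have $f(\gamma(t))=t$.
So on this interval $\gamma$ meets $S$ finitely many times, and elsewhere
it is an integral curve of $v/df(v)$.
\end{proof}

\section{Two lemmas on triangulations}\label{s:tri}

There is no Morse theory in this section. Let $K$ be a smooth
triangulation of $V$, with skeleta $K^k$. Choose an interior point
$b_\sigma$, called the \emph{centre}, in every simplex $\sigma$. The
centres are the vertices of a derived subdivision $K'$. Let $s_k(x)$ be
the sum of the barycentric coordinates of $x$ in $K'$ at the vertices
$b_\sigma$ with $\dim\sigma>k$. These functions are continuous, and
\[
1=s_{-1}\ge s_0\ge\dots\ge s_n=0,\qquad K^k=\{s_k=0\}.
\]
For $0<\delta<1$, both $\{s_k<\delta\}$ and $\{s_k\le\delta\}$ deformation
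retract onto $K^k$: shrink the coordinates just mentioned to zero, and
rescale the others.

\subsection{Generic centres}

\begin{lemm}\label{l:centres}
For each $k\ge0$ let $Y_k\subset V$ have Hausdorff dimension at most $k$.
Then the centres can be chosen so that $s_k<1$ on $Y_k$ for every $k$.
\end{lemm}

\begin{proof}
We choose $b_\sigma$ by induction on $d=\dim\sigma$, working in affine
coordinates on $\sigma$. If $k\ge d$, then $s_k=0$ on $\sigma$.

Let $k<d$. The polyhedron $L=\{s_k=1\}\cap\partial\sigma$ is already
determined and misses $Y_k$. It has dimension $d-k-2$, and is empty if
$d=k+1$. The set $\{s_k=1\}\cap\sigma$ will be the cone on $L$ with apex
$b_\sigma$. This cone misses $Y_k$ unless $b_\sigma$ lies in $Y_k$, or on
a line through a point of $Y_k\cap\sigma$ and a point of $L$. The union of
these lines has Hausdorff dimension at most $k+(d-k-2)+1<d$. So almost
every $b_\sigma$ works for all $k$.
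\end{proof}

\subsection{Pushing towards the skeleta}

Let $\mu(K)$ be the maximum of $\|d\theta_x(y-z)\|$, where
$\theta:\sigma\to V$ runs over the parametrizations of the closed
simplices and $x,y,z\in\sigma$. This number tends to $0$ under iterated
barycentric subdivision. Moving $K$ by a $C^1$-small diffeomorphism at
most doubles it.

The point of the next lemma is that the bound on $u$ depends neither on
the centres nor on $\delta$.

\begin{lemm}\label{l:push}
For any centres and any $0<\delta<1/2$ there is a smooth vector field $u$
on $V$ with $\|u\|\le(n+1)\mu(K)$, whose flow $\Phi_t$ satisfies
\[
\Phi_1\{s_k\le1-\delta\}\subset\{s_k<\delta\},\qquad
\Phi_t(K^k)\subset\{s_k<\delta\}
\]
for all $k\ge0$ and $0\le t\le1$.
\end{lemm}

\begin{proof}
Choose a smooth function $a:[0,1]\to[0,1]$ with $a(0)=a(1)=0$ and $a=1$ on
$[\delta,1-\delta]$. An $n$-simplex of $K'$ has vertices $b_0,\dots,b_n$,
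where $b_i$ is the centre of an $i$-simplex. On it put
\[
u_0=\sum_{k=0}^{n-1}a(s_k)\,(b_k-b_{k+1})
=\sum_{i=0}^{n}\big(a(s_i)-a(s_{i-1})\big)\,b_i .
\]
The first expression gives $\|u_0\|\le n\mu(K)$. In the second, the
coefficient of $b_i$ vanishes wherever the barycentric coordinate
$s_{i-1}-s_i$ at $b_i$ does. Hence $u_0$ is tangent to all faces, and the
formulas agree on common faces. We obtain a continuous vector field on $V$
which is smooth on each closed simplex of $K'$, and therefore Lipschitz.

Along its flow $\dot s_k=-a(s_k)$. So this flow preserves $K^k$, and in
time $1$ it carries $\{s_k\le1-\delta\}$ into $\{s_k<\delta\}$.

Let $u$ be a smooth field uniformly close to $u_0$. By Gronwall's
inequality the two flows are uniformly close for $0\le t\le1$. The
required inclusions send compact sets into open sets, so they persist.
\end{proof}

\section{Condition $(\Sk)$ and its $C^0$-genericity}\label{s:cond}

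We give the condition two parameters. A single openness statement then
serves both to perturb the gradient and to thicken the skeleta.

\subsection{The condition}

A \emph{frame} is a smooth triangulation of $M$ having $V$ as a subcomplex
$K$, together with a choice of centres in $K$. It induces a triangulation
of $W$, with skeleta $W^k$. For $0<\beta\le1$ put
\[
J_k(\beta)=\{s_k<\beta\}\cup S_{\le k}\subset V\sqcup S .
\]
These sets are open in $V\sqcup S$ and increase with $k$; the set
$J_{-1}(\beta)$ is empty.

\begin{defi}
Let $0\le\alpha<1$ and $0<\beta\le1$. A gradient satisfies
$(\Sk_{\alpha,\beta})$ for a given frame if, for all $k\ge0$,
\begin{enumerate}
\item[(a)] $e\big(W^k\cup i_1\{s_k\le\alpha\}\big)\subset J_k(\beta)$;
\item[(b)] $e(\Sigma_p)\subset J_k(\beta)$ for every $p\in S_{k+1}$.
\end{enumerate}
It satisfies \emph{condition} $(\Sk)$ if it satisfies
$(\Sk_{\delta,\delta})$ for some frame and some $0<\delta<1$. We let
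$\GKS_0(f)$ be the set of Kupka--Smale gradients satisfying $(\Sk)$.
\end{defi}

Applying (b) to the successive pieces of a broken trajectory gives:
\begin{itemize}
\item[$(*)$] If a nonconstant broken trajectory goes from a point of
$S_{\le k+1}$ to a point $y\in V\sqcup S$, then $y\in J_k(\beta)$.
\end{itemize}

\subsection{$C^0$-openness}

\begin{prop}\label{p:open}
For a fixed frame, the set of triples $(v,\alpha,\beta)$ such that $v$
satisfies $(\Sk_{\alpha,\beta})$ is open, gradients being given the $C^0$
topology.
\end{prop}

\begin{proof}
Suppose that $(v,\alpha,\beta)$ is in this set and is a limit of triples
$(v_j,\alpha_j,\beta_j)$ which are not. After passing to a subsequence,
the same clause fails for the same $k$. The failure is witnessed by
trajectories going from $x_j$ to
$y_j\in(V\sqcup S)\sm J_k(\beta_j)$, and we may assume that $x_j\to x$ and
$y_j\to y$. Then $y\in(V\sqcup S)\sm J_k(\beta)$. By Lemma \ref{l:limit},
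a broken trajectory of $-v$ goes from $x$ to $y$.

If (a) fails, then $x\in W^k\cup i_1\{s_k\le\alpha\}$. The broken
trajectory passes through $e(x)\in J_k(\beta)$. Either it stops there, or
$e(x)\in S_{\le k}$ and $(*)$ applies. In both cases $y\in J_k(\beta)$, a
contradiction.

If (b) fails, we may take $x_j=x\in S_{k+1}$. The numbers $f(y_j)$ are
less than $f(x)$ and lie in a finite set, so $y\ne x$. Again $(*)$ gives a
contradiction.
\end{proof}

\subsection{$C^0$-density}

\begin{prop}\label{p:dense}
Every transverse gradient $v$ is a $C^0$ limit of gradients satisfying
$(\Sk)$.
\end{prop}

\begin{proof}
Choose $0<c<1$ so that the collar $B=f^{-1}[0,c]$ contains no critical
points. The flow identifies $B$ with $V\times[0,c]$, in such a way that
$f$ is the second coordinate $t$ and $v=\lambda\,\partial_t$ with
$\lambda>0$. Fix a smooth function $\chi\ge0$ supported in $(0,c)$, with
integral $1$. For a smooth vector field $u$ on $V$ with flow $\Phi$, put
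\[
v_u=v-\lambda\,\chi(t)\,u .
\]
This is a gradient, equal to $v$ outside $B$. We have
$\|v_u-v\|\le C\|u\|$ with $C$ independent of $u$. The trajectory of
$-v_u$ through $(x,t)\in B$ ends at $\Phi_r(x)$, where $r=\int_0^t\chi$.

\emph{The triangulation.} Choose a triangulation $K$ of $V$ with $\mu(K)$
as small as we please. After moving it by a small diffeomorphism,
$i_1(K^k)$ misses $Z_q$ whenever $\ind q>k$. Triangulate $B$ by dividing
the prisms $\sigma\times[0,c]$ without new vertices, and extend to $M$ by
(T). Then
\begin{equation}\label{f:collar}
W^k\cap B\subset K^k\times[0,c].
\end{equation}
The discs $Z_q$ miss the collar in $W$. A small isotopy of $M$, fixed on
$B$, puts the remaining simplices in general position with respect to
these discs. Now $W^k$ misses $Z_q$ whenever $\ind q>k$. By transversality
the same holds for the $k$-spheres $\Sigma_p$ with $p\in S_{k+1}$.

\emph{The centres.} Since $e$ is smooth on $e^{-1}(V)$, the set
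\[
Y_k=V\cap e\Big(W^k\cup\bigcup_{p\in S_{k+1}}\Sigma_p\Big)
\]
has Hausdorff dimension at most $k$. Choose the centres by Lemma
\ref{l:centres}. For the resulting frame, $v$ satisfies $(\Sk_{0,1})$. By
Proposition \ref{p:open} it satisfies $(\Sk_{\delta,1-\delta})$ for some
$0<\delta<1/2$.

\emph{The push.} Take $u$ from Lemma \ref{l:push}, and replace $v$ by
$v_u$. Consider a trajectory starting above $B$. If its end point was
critical, it is unchanged. If its end point was $y\in\{s_k<1-\delta\}$, it
becomes $\Phi_1(y)\in\{s_k<\delta\}$. The trajectories starting in
$W^k\cap B$ end in $\{s_k<\delta\}$, by \eqref{f:collar} and the second
inclusion of Lemma \ref{l:push}. So $v_u$ satisfies
$(\Sk_{\delta,\delta})$, and $\|v_u-v\|\le C(n+1)\mu(K)$.
\end{proof}

\section{The filtration by end points and rationality of the Novikov
complex}\label{s:filt}

From now on $v$ is a Kupka--Smale gradient satisfying
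$(\Sk_{\delta,\delta})$ for a fixed frame.

\subsection{The filtration}\label{su:U}

Put
\begin{gather*}
O_k=\{s_k<\delta\},\qquad A_k=\{s_k\le\delta\},\\
U_k=e^{-1}(O_k\cup S_{\le k}),\qquad T_k=e^{-1}(O_k\sm O_{k-1}).
\end{gather*}
These sets are empty for $k<0$. Our condition now reads
\begin{equation}\label{f:incl}
W^k\subset U_k,\qquad i_1(A_k)\subset U_k,\qquad
d_p\sm\{p\}\subset U_k\quad(p\in S_{k+1}).
\end{equation}

\begin{lemm}\label{l:U}
The set $U_k$ is open in $W$. The difference $U_k\sm U_{k-1}$ is the
disjoint union of $T_k$ and the discs $Z_q$, $q\in S_k$, and each of these
sets is closed in $U_k$.
\end{lemm}

\begin{proof}
Let $x_j\to x\in U_k$, and let $y$ be a limit point of the sequence
$e(x_j)$. By Lemma \ref{l:limit} and $(*)$, either $y=e(x)$ or
$y\in J_{k-1}(\delta)$. In both cases $y$ lies in the open subset
$J_k(\delta)$ of the compact space $V\sqcup S$. Hence $x_j\in U_k$ for
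large $j$, and $U_k$ is open.

If no $x_j$ lies in $U_{k-1}$, the second case is impossible. Thus $e$ is
continuous on $U_k\sm U_{k-1}$, which is closed in $U_k$. The listed sets
are the preimages of $V$ and of the points of $S_k$ under this continuous
map.
\end{proof}

\subsection{The associated chain complex}\label{su:E}

Let $D_*$ be the simplicial chain complex of $\wi V$. The retractions of
Section \ref{s:tri} show that the pairs $(\wi O_k,\wi O_{k-1})$ and
$(\wi A_k,\wi A_{k-1})$ have homology only in degree $k$, where it is
identified with $D_k$ by inclusion. Let $(F_*,\partial_W)$ be the Morse
complex of $v$ on $\wi W$, so that $F_k$ is the free abelian group on
$\wi S_k$. Finally, let
\[
E_k=H_k(\wi U_k,\wi U_{k-1}),
\]
with the boundary operators of triples. All three are complexes of
$\Lambda$-modules.

By Lemma \ref{l:U} and excision,
\[
E_k=H_k(\wi U_k,\wi U_k\sm\wi T_k)\oplus
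\bigoplus_{q\in\wi S_k}H_k(\wi U_k,\wi U_k\sm Z_q).
\]
In the first summand we may replace $\wi U_k$ by the open set
$e^{-1}(\wi O_k)$. Then $e$ identifies this summand with
$H_k(\wi O_k,\wi O_{k-1})=D_k$. Each of the other summands is $\Z$, by the
Thom isomorphism. Therefore
\begin{equation}\label{f:split}
E_k=D_k\oplus F_k ,
\end{equation}
and we give $E_k$ the corresponding $\Lambda$-basis.

The inclusions $i_0$ and $i_1$ send $O_k$ into $U_k$, so they induce chain
maps $D_*\to E_*$. In terms of \eqref{f:split},
\begin{equation}\label{f:ii}
i_0x=(x,0),\qquad i_1x=(hx,Nx).
\end{equation}
The second formula defines $h=h_k:D_k\to D_k$ and $N:D_k\to F_k$.

As a $\Lambda$-basis of $D_k$ choose lifts of the simplices to the level
$\wi f=0$. Since $\rho$ lowers $\wi f$ by $1$, the entries of $h_k$ are
supported in $\xi^{-1}(-1)$. Hence
\begin{equation}\label{f:det}
\det(1-h_k)\in S_\xi .
\end{equation}
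So $1-h$ is invertible over $R$, and its inverse, viewed over
$\widehat\Lambda_\xi$, is $\sum_{j\ge0}h^j$.

\subsection{The Novikov boundary operator}

Let $X$ be an oriented $k$-manifold, not necessarily compact, mapped to
$\wi U_k$. Call $X$ \emph{admissible} if the preimage of
$\wi U_k\sm\wi U_{k-1}$ is compact and misses $\partial X$. Its
fundamental class along this compact set gives an element $[X]\in E_k$.
Let $X^+$ be the open part of $X$ lying over $e^{-1}(\wi V)$, mapped to
$\wi W$ by composing with $i_1\circ e$. Thus $X^+$ is the part of $X$ that
reaches $\wi V$, placed where it re-enters $\wi W$.

\begin{lemm}\label{l:X}
Let $X$ be admissible, with $[X]=(x,y)$. Then
$y=\sum_{q\in\wi S_k}(X\cdot Z_q)\,q$. Moreover $X^+$ is admissible, and
$[X^+]=(hx,Nx)$.
\end{lemm}

\begin{proof}
The components of $[X]$ are the images of the fundamental classes of $X$
along the preimages of $\wi T_k$ and of the $Z_q$. These preimages are
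compact by Lemma \ref{l:U}. For $Z_q$ we get the intersection number. For
$\wi T_k$ we get that $x\in H_k(\wi O_k,\wi O_{k-1})$ is represented by
the part of $X$ over $e^{-1}(\wi V)$, mapped by $e$. Now apply the map of
pairs $i_1:(\wi O_k,\wi O_{k-1})\to(\wi U_k,\wi U_{k-1})$. The preimage of
$\wi U_k\sm\wi U_{k-1}$ in $X^+$ is a closed subset of the preimage of
$\wi T_k$ in $X$. So $X^+$ is admissible, and $[X^+]=i_1x$.
\end{proof}

Let $p\in\wi S_{k+1}$. By \eqref{f:incl} the disc $d_p$ leaves $\wi U_k$
only at $p$, so $[d_p]=(0,p)$. By Lemma \ref{l:X} the second component of
its boundary $[\Sigma_p]$ is $\partial_Wp$. Call the first component $Pp$,
so that
\begin{equation}\label{f:dE}
\partial(0,p)=[\Sigma_p]=(Pp,\partial_Wp).
\end{equation}
In particular, $E_*/i_0D_*$ is the Morse complex $F_*$.

\begin{prop}\label{p:nov}
The boundary operator of $\Nov$ is $\partial_W+N(1-h)^{-1}P$. Hence $\Nov$
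is defined over $R$.
\end{prop}

\begin{proof}
Put $X_0=\Sigma_p$ and $X_{j+1}=X_j^+$. Then $X_j$ is the part of the
descending sphere that crosses $\wi V$ at least $j$ times, transported by
the flow. The flow preserves the coorientations of the ascending
manifolds. So $X_j\cdot Z_q$ is the signed number of trajectories in
$\wi M$ from $p$ to $q$ that cross $\wi V$ exactly $j$ times. The Novikov
boundary of $p$ is therefore the sum of the second components of all the
$[X_j]$. By \eqref{f:dE} and Lemma \ref{l:X} these components are
$\partial_Wp$ for $j=0$ and $Nh^{j-1}Pp$ for $j\ge1$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

By \eqref{f:det}, the product
\[
z=\prod_k\det(1-h_k)^{(-1)^{k+1}}
\]
is a unit of $R$. We identify it first with a torsion, and then with the
zeta function.

\subsection{Computation of the torsion}\label{su:tors}

\begin{prop}\label{p:tors}
There is a homotopy equivalence
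$\phi:\Nov\to C^\Delta_*(\wi M)\otimes_\Lambda R$ with $\tau(\phi)=[z]$.
\end{prop}

\begin{proof}
By (T) we may use the triangulation of the frame. The inclusions
$W^k\subset U_k$ induce a chain map $\omega:C^\Delta_*(\wi W)\to E_*$,
which commutes with $i_0$ and with $i_1$. It is the identity on the
subcomplex $i_0D_*$. By Lemma \ref{l:X}, the induced map of quotients
$C^\Delta_*(\wi W,\wi V)\to F_*$ is the map in (M). So $\omega$ is a
homotopy equivalence with zero torsion.

Now tensor all complexes with $R$, without changing the notation. Define
$r:E_k\to F_k$ by
\[
r(x,y)=y+N(1-h)^{-1}x .
\]
This map is onto. By \eqref{f:ii}, its kernel is the image of the
injective chain map $i_0-i_1$. By \eqref{f:dE}, the differential induced
on the quotient is $\partial_W+N(1-h)^{-1}P$. So the quotient is $\Nov$,
by Proposition \ref{p:nov}, and $\omega$ induces a map of exact sequences
\[
\begin{CD}
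0@>>>D_*@>{i_0-i_1}>>C^\Delta_*(\wi W)@>>>C^\Delta_*(\wi M)@>>>0\\
@. @| @VV{\omega}V @VV{\psi}V @.\\
0@>>>D_*@>{i_0-i_1}>>E_*@>{r}>>\Nov@>>>0.
\end{CD}
\]
By the five lemma $\psi$ is a homology isomorphism of finite free
complexes, hence a homotopy equivalence.

The upper row is based exact, after the elementary change of basis
$i_0\sigma\mapsto i_0\sigma-i_1\sigma$. The lower row is based exact for
the basis of $E_k$ formed by the elements $(i_0-i_1)\sigma$ and $(0,p)$.
Relative to \eqref{f:split}, this basis has the matrix
\[
\begin{pmatrix}1-h_k&0\\-N&1\end{pmatrix}.
\]
Additivity of torsion gives
\[
0=\tau(\omega)=\tau(\psi)+\sum_k(-1)^{k+1}[1-h_k].
\]
So a homotopy inverse $\phi$ of $\psi$ has torsion
$\sum_k(-1)^{k+1}[1-h_k]$.

It remains to see that $[1-h_k]=[\det(1-h_k)]$ in $K_1(R)$. Let
$I\subset R$ consist of the fractions $\lambda/s$ with $s\in S_\xi$ and
$\lambda$ supported in $\{\xi<0\}$. It is closed under sums and products,
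and $1+I$ is a group of units. The diagonal entries of $1-h_k$ lie in
$1+I$, and the others lie in $I$. Gaussian elimination preserves this
form, so elementary operations make the matrix diagonal.
\end{proof}

\subsection{Computation of the $\zeta$-function}\label{su:zeta}

\begin{prop}\label{p:zeta}
$\zeta_L(-v)=z$.
\end{prop}

\begin{proof}
A fixed point $x\in V$ of $\rho^j$ determines a closed orbit $\gamma$. Put
$\varepsilon(x)=\varepsilon(\gamma)$ and $g(x)=\pi([\gamma])$. Every
closed orbit crosses $V$, and one which crosses it $j$ times arises from
$j/m(\gamma)$ fixed points of $\rho^j$. Hence
\[
\zeta_L(-v)=\exp\sum_{j\ge1}\frac1j\sum_{x\in\Fix\rho^j}
\varepsilon(x)\,g(x).
\]
Since $\exp\sum_j\Tr(h_k^j)/j=\det(1-h_k)^{-1}$, it suffices to prove that
$\Fix\rho^j$ is finite and that
\begin{equation}\label{f:lef}
\sum_{x\in\Fix\rho^j}\varepsilon(x)\,g(x)=\sum_k(-1)^k\Tr h_k^j .
\end{equation}

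\emph{A continuous model of $\rho$.} Fix $k$, and let
$Q=\wi A_k/\wi A_{k-1}$, with base point $*$ (a disjoint point if $k=0$).
Define $\bar e:\wi U_k\to Q$ to be induced by $e$ on the open set
$e^{-1}(\wi O_k)$, and to be $*$ on the open set $\wi U_k\sm\wi T_k$. The
two definitions agree on the overlap. So $\bar e$ is continuous, and it
induces the projection $E_k\to D_k=H_k(Q,*)$.

By \eqref{f:incl}, $\bar e\circ i_1$ induces an equivariant map
$\bar\rho:Q\to Q$, which acts on $H_k(Q,*)$ as $h_k$. It is constant near
$*$, because $U_{k-1}$ is open. For $x\ne*$, its value is $\rho(x)$ if
this point is defined and is not in $\wi A_{k-1}$, and is $*$ otherwise.

On $\wi A_k\sm\wi A_{k-1}$ we have $s_{k-1}>s_k$. So each point of this
set has a positive barycentric coordinate at the centre of exactly one
$k$-simplex $\sigma$ of $\wi V$. This splits $Q$ into a wedge
$\bigvee_\sigma Q_\sigma$, whose summands are freely permuted by $G$. Each
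$Q_\sigma$ is the quotient of a compact polyhedral pair, hence a finite CW
complex. Its reduced homology is the summand $\Z\sigma$ of $D_k$.

\emph{Counting fixed points.} For a basis $k$-simplex $\sigma$ and
$g\in G$, consider the composite
\[
\varphi:\ Q_\sigma\subset Q\xrightarrow{\ \bar\rho^{\,j}\ }Q
\longrightarrow Q_{\sigma g}\xrightarrow{\ g^{-1}\ }Q_\sigma ,
\]
where the middle arrow collapses the other summands. Its Lefschetz number
is $1+(-1)^kd$, where $d$ is the coefficient of $\sigma g$ in
$h_k^j\sigma$. The map is constant near $*$, so $*$ is an isolated fixed
point of index $1$. Every other fixed point $x$ satisfies $\rho^j(x)=xg$.

Conversely, let $x\in Q_\sigma\sm\{*\}$ satisfy $\rho^j(x)=xg$. By
\eqref{f:incl}, $\rho$ sends $\wi A_l$ into $\wi O_l$ for each $l$,
wherever it is defined. Hence $x,\rho(x),\dots,\rho^j(x)$ all lie in
$\wi O_k\sm\wi A_{k-1}$, which is open in $\wi V$. So near $x$ the map
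$\varphi$ is the lifted Poincar\'e map $y\mapsto\rho^j(y)g^{-1}$. By
hyperbolicity, $x$ is an isolated fixed point of index $\varepsilon(x)$.
As $Q_\sigma$ is compact there are finitely many such points, and (L)
gives
\[
\sum_{x\in Q_\sigma\sm\{*\},\ \rho^j(x)=xg}\varepsilon(x)=(-1)^kd .
\]

Only finitely many $g$ occur, since the compact set
$\bar\rho^{\,j}(Q_\sigma)$ lies in finitely many summands. As $\sigma$
runs over the basis simplices of all dimensions, the sets
$Q_\sigma\sm\{*\}$ contain exactly one lift of each point of $V$.
Multiplying the last formula by $g$ and summing over $g$, $\sigma$ and $k$
gives \eqref{f:lef}.
\end{proof}

\subsection{End of the proof}

By Proposition \ref{p:open}, the gradients satisfying $(\Sk)$ form a
$C^0$-open set. By Proposition \ref{p:dense}, this set meets every open
neighbourhood of a given $v\in\GKS(f)$. By (KS), the intersection contains
a Kupka--Smale gradient. This proves (1). Assertion (2) follows from
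Propositions \ref{p:nov} and \ref{p:zeta}, and assertion (3) from
Propositions \ref{p:tors} and \ref{p:zeta}. \qed

\end{document}
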